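\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rank}{rank}

\title{\bfseries Antichains in the Kleitman diameter theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be an antichain of subsets of $[n]$ with diameter at most $s<n$. In 2017, Frankl conjectured that $|\F|\le\binom{n}{\lfloor s/2\rfloor}$, and he proved this for $n$ at least quadratic in $s$. For $s=2d$ and every $n$, we prove that at most $\binom nd$ members of $\F$ have size between $d$ and $n-d$. This settles the even case of the conjecture, with no restriction on $n$, for antichains lying between the two layers $\binom{[n]}d$ and $\binom{[n]}{n-d}$ that attain the bound. Our inequality also contains the recent sharp bound of Ge, Xu and Zhao for antichains with bounded set differences. In addition, we prove the conjecture for all antichains when $s$ is even and $n-s\le\sqrt{n+2}$. We do not resolve the conjecture in full: odd diameters, and general antichains with smaller or larger members, remain open. The main proof uses an averaged down-shift and estimates the degree of a polynomial determinant.
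\end{abstract}

{\bf AMS Classification}: 05D05; 05E30

{\bf Key words}: Extremal set theory; Kleitman diameter theorem; Antichain

\section{Introduction}

Many problems in extremal set theory ask how large a family can be when its members satisfy a pairwise condition. This paper combines two classical conditions: no member contains another, and no two members are far apart.

We write $[n]=\{1,\ldots,n\}$, $2^{[n]}$ for its power set, and $\binom{[n]}k$ for the $k$-th \textit{layer}, which consists of the $k$-subsets of $[n]$. For $A,B\subseteq[n]$, put $A^c=[n]\setminus A$ and $A\triangle B=(A\setminus B)\cup(B\setminus A)$. A family $\F\subseteq2^{[n]}$ is an \textit{antichain} if $A\nsubseteq B$ for all distinct $A,B\in\F$. Its \textit{diameter} is $\Delta(\F)=\max\{|A\triangle B|:A,B\in\F\}$.

\subsection{Restricted union: Milner's theorem}

Sperner \cite{Sp} showed in 1928 that an antichain has at most $\binom n{\lfloor n/2\rfloor}$ members. Call $\F$ \textit{$s$-union} if $|A\cup B|\le s$ for all $A,B\in\F$. The largest $s$-union families were found by Katona \cite{Ka}, and the corresponding problem for antichains was solved in 1968.

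\begin{theorem}[Milner \cite{Mi}]\label{milner}
Let $0\le s<n$. If $\F\subseteq2^{[n]}$ is an $s$-union antichain, then $|\F|\le\binom n{\lfloor s/2\rfloor}$.
\end{theorem}

\subsection{Restricted difference: Ge--Xu--Zhao's theorem}

In 1985, Frankl \cite{F85} considered antichains in which $|A\setminus B|$ takes only $d$ nonzero values, and asked whether they have at most $\binom nd$ members. For the values $1,\ldots,d$, the bound was known for large $n$ \cite{Fanti,GLX}. The full range was obtained in 2026, together with the extremal families.

\begin{theorem}[Ge, Xu and Zhao \cite{GXZ}]\label{gxz}
Let $d\ge1$ and $n\ge2d-1$. If $\F\subseteq2^{[n]}$ is an antichain with $|A\setminus B|\le d$ for all $A,B\in\F$, then $|\F|\le\binom nd$.
\end{theorem}

\subsection{Restricted diameter: Frankl's conjecture}

An $s$-union family has diameter at most $s$. Kleitman proved that this weaker condition already gives Katona's bound.

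\begin{theorem}[Kleitman \cite{Kl}]\label{kleitman}
Let $\F\subseteq2^{[n]}$ satisfy $\Delta(\F)\le s<n$.
\begin{itemize}
\item[\rm(i)] If $s=2d$, then $|\F|\le\sum_{i=0}^d\binom ni$.
\item[\rm(ii)] If $s=2d+1$, then $|\F|\le\sum_{i=0}^d\binom ni+\binom{n-1}d$.
\end{itemize}
\end{theorem}

Kleitman's proof uses down-shifts, and an algebraic proof was given by Huang, Klurman and Pohoata \cite{HKP}. Frankl \cite{Fstab} proved a stability version. Wu, Li, Feng, Liu and Yu \cite{WLFLY} obtained the second stability by following the down-shifts up to the step at which the structure of the family is lost. The analogue of Theorem \ref{kleitman} for antichains is the following conjecture, which would extend Theorem \ref{milner}.

\begin{conjecture}[Frankl \cite{Fanti}]\label{conj}
Let $0\le s<n$. If $\F\subseteq2^{[n]}$ is an antichain with $\Delta(\F)\le s$, then $|\F|\le\binom n{\lfloor s/2\rfloor}$.
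\end{conjecture}

With $d=\lfloor s/2\rfloor$, the layers $\binom{[n]}d$ and $\binom{[n]}{n-d}$ attain this bound. Frankl \cite{Fanti} proved the conjecture for $n\ge6(d+1)^2$. In the even case, the smaller quadratic threshold $d(d+2)$ is recorded in \cite{GXZ}. Williams \cite{Wi} determined the largest antichains inside a Hamming ball. Wagner \cite{Wa} refuted a companion conjecture on families without long chains.

\subsection{Main results}

We study Conjecture \ref{conj} for $s=2d$. An elementary argument handles the largest diameters.

\begin{theorem}\label{large}
Suppose that $n>2d$ and $(n-2d)^2\le n+2$. If $\F\subseteq2^{[n]}$ is an antichain with $\Delta(\F)\le2d$, then $|\F|\le\binom nd$.
\end{theorem}

The next theorem holds for every $n$, and it is the main purpose of this paper.

\begin{theorem}\label{band}
Let $n\ge2d$, and let $\F\subseteq2^{[n]}$ be an antichain with $\Delta(\F)\le2d$. Then
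$$
\big|\{A\in\F:d\le|A|\le n-d\}\big|\le\binom nd .
$$
In particular, Conjecture \ref{conj} holds for $s=2d$ whenever all members have size between $d$ and $n-d$.
\end{theorem}

The bound is attained for all $n$ and $d$. Members of other sizes can be admitted at a cost. Define
$$
\delta(A)=\max\{0,\ d-|A|,\ |A|-(n-d)\},
$$
which is the distance from $|A|$ to the interval $[d,n-d]$.

\begin{theorem}\label{defect}
Let $n\ge2d$, and let $\F\subseteq2^{[n]}$ be an antichain such that
$$
|A\triangle B|+\delta(A)+\delta(B)\le2d\qquad\text{for all distinct }A,B\in\F .
$$
Then $|\F|\le\binom nd$.
\end{theorem}

Theorem \ref{defect} implies Theorem \ref{gxz}; see Remark \ref{remgxz}. Its hypothesis is much weaker, because a single difference $|A\setminus B|$ may be as large as $2d-1$. Theorems \ref{band} and \ref{defect} both come from an inequality that holds for every antichain.

\begin{theorem}[Main result]\label{main}
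Let $n\ge2d\ge0$, and let $\F\subseteq2^{[n]}$ be a nonempty antichain. Then there exist a nonempty subfamily $\I\subseteq\F$ and a permutation $\pi$ of $\I$ such that
$$
|\F|\le\binom nd+\frac12\sum_{A\in\I}\Big(|A\triangle\pi(A)|+\delta(A)+\delta(\pi(A))-2d\Big).
$$
\end{theorem}

Under the hypothesis of Theorem \ref{defect}, every term of the sum is at most zero. This includes the fixed points of $\pi$, since $\delta(A)\le d$. Applying Theorem \ref{defect} to the members with $\delta(A)=0$ then gives Theorem \ref{band}. It therefore remains to prove Theorems \ref{large} and \ref{main}. Table \ref{tab} compares the results.

\begin{table}[ht]
\centering
\caption{Cases in which an antichain of diameter at most $2d$ has size at most $\binom nd$.}\label{tab}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Range of $n$} & \textbf{Further condition} & \textbf{Reference}\\ \hline
$n$ at least quadratic in $d$ & none & \cite{Fanti}\\ \hline
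$n>2d$ & $|A\cup B|\le2d$ & Theorem \ref{milner}\\ \hline
$n>2d$ & $|A\setminus B|\le d$ & Theorem \ref{gxz}\\ \hline
$2d<n\le2d+\sqrt{n+2}$ & none & Theorem \ref{large}\\ \hline
$n>2d$ & $d\le|A|\le n-d$ & Theorem \ref{band}\\ \hline
$n>2d$ & $|A\triangle B|+\delta(A)+\delta(B)\le2d$ & Theorem \ref{defect}\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries}

We write $(z)_i=z(z-1)\cdots(z-i+1)$, with $(z)_0=1$, and we set $\binom nk=0$ for $k<0$. We first deal with Theorem \ref{large}, which needs none of the later machinery.

\subsection{Antichains with large diameter}

The proof uses Lubell's random chain \cite{Lu} for the family and for its complements at the same time. Complementary pairs in antichains were studied in a similar spirit by Bollob\'as \cite{Bo}.

\begin{proof}[\bf Proof of Theorem \ref{large}]
Put $c=n-2d$. We first show that
\begin{equation}\label{concave}
\binom n{d+i}+\binom n{d-i}\le2\binom nd\qquad\text{for all integers }0\le i\le c/2 .
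\end{equation}
Equality holds for $i=0$. Let $0\le i\le c/2-1$ and put $t=2i+1<c$. From $c^2\le n+2$ we get $2d\ge(c-2)(c+1)\ge2i$. We have $\binom n{k+1}-\binom nk=\frac{n-2k-1}{n+1}\binom{n+1}{k+1}$ for $k\ge-1$. Hence the left side of \eqref{concave} does not increase from $i$ to $i+1$, provided that
$$
\binom{n+1}{d+i+1}\Big/\binom{n+1}{d-i}\le\frac{c+t}{c-t}.
$$
The ratio on the left equals $\prod_{r=d-i}^{d+i}\frac{1+y_r}{1-y_r}$, where $y_r=\frac{n-2r}{n+2}>0$. Moreover, $\sum_ry_r=\frac{tc}{n+2}\le\frac tc<1$. For $y,y'\ge0$ with $y+y'<1$, we have
$$
\frac{1+y}{1-y}\cdot\frac{1+y'}{1-y'}\le\frac{1+y+y'}{1-y-y'} .
$$
So the ratio is at most $\frac{1+t/c}{1-t/c}$, and \eqref{concave} follows.

Let $\mathcal C$ be a uniformly random maximal chain in $2^{[n]}$, and define
$$
X=\sum_{A\in\F,\ A\in\mathcal C}\binom n{|A|}+\sum_{B\in\F,\ B^c\in\mathcal C}\binom n{|B|}.
$$
The expectation of $X$ is $2|\F|$, and each sum has at most one term. It suffices to show that $X\le2\binom nd$ always. If there is at most one term in total, this follows from \eqref{concave} with $i=\lfloor c/2\rfloor$.

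Otherwise $A$ and $B^c$ are comparable, so
$$
\big||A|+|B|-n\big|=|A\triangle B^c|=n-|A\triangle B|\ge c .
$$
Put $k=\min\{|A|,n-|A|\}$ and $k'=\min\{|B|,n-|B|\}$. Then $(n/2-k)+(n/2-k')\ge c$, that is, $k+k'\le2d$. We may assume that $k\ge k'$. If $k\le d$, the claim is clear. If $k=d+i$ with $i>0$, then $i\le c/2$ and $k'\le d-i$, so \eqref{concave} applies.
\end{proof}

\subsection{The averaged down-shift and a polynomial kernel}

For $k\le|A|$, let $\sigma_k(A)$ be a uniformly random $k$-subset of $A$. We call it the \textit{averaged down-shift} of $A$ to the $k$-th layer. If $T\subseteq A$ and $|T|=t$, then inclusion--exclusion gives
\begin{equation}\label{miss}
\Pr\big(\sigma_k(A)\cap T=\emptyset\big)=\sum_{i=0}^t(-1)^i\binom ti\frac{(k)_i}{(|A|)_i}.
\end{equation}
This probability is also $(|A|-k)_t/(|A|)_t$. Viewing both expressions as rational functions of $k$ and $|A|$, we obtain the Chu--Vandermonde identity
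\begin{equation}\label{cv}
\sum_{i=0}^t(-1)^i\binom ti\frac{(y)_i}{(z)_i}=\frac{(z-y)_t}{(z)_t}\qquad\text{whenever }(z)_t\ne0 .
\end{equation}

Define
$$
\lambda_j=j(n+1-j),\qquad P_i(x)=\prod_{r=0}^{i-1}(x-\lambda_r).
$$
Since $\lambda_j-\lambda_r=(j-r)(n+1-j-r)$, we have $P_i(\lambda_j)=(j)_i(n+1-j)_i$. The numbers $\lambda_j$ with $0\le j\le n/2$ are distinct. For $A,B\subseteq[n]$, put
\begin{equation}\label{kernel}
\varphi_{A,B}(x)=\sum_{i=0}^{|A\setminus B|}(-1)^i\binom{|A\setminus B|}i\frac{P_i(x)}{(|A|)_i\,(n-|B|)_i}.
\end{equation}
The denominators are nonzero because $|A\setminus B|\le\min\{|A|,n-|B|\}$. Clearly,
\begin{equation}\label{degree}
\deg\varphi_{A,B}=|A\setminus B|.
\end{equation}
The coefficient of $P_i$ in \eqref{kernel} is $(-1)^i/(i!)^2$ times the probability that independent copies of $\sigma_i(A)$ and $\sigma_i(B^c)$ coincide.

The values $\varphi_{A,B}(\lambda_j)$ are Hahn polynomials, and they appear as spherical and intertwining functions in the work of Delsarte \cite{De} and Dunkl \cite{Du}. The next two lemmas are classical in substance. We prove them in the form that we need.

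\begin{lemma}\label{values}
Let $0\le j\le n/2$. There is a symmetric matrix $E_j$, indexed by $\binom{[n]}j$, with $\rank E_j\le\binom nj-\binom n{j-1}$ and the following property. If $|A|\ge j$ and $n-|B|\ge j$, then
\begin{equation}\label{gram}
\varphi_{A,B}(\lambda_j)=\frac{(-1)^j\,\chi_A^{\top}E_j\,\chi_B}{\binom{|A|}j\binom{n-|B|}j},
\end{equation}
where $\chi_A$ is the indicator vector of the $j$-subsets of $A$.
\end{lemma}

\begin{proof}
For $j=0$, take $E_0=(1)$. Let $j\ge1$, and set $E_j(S,T)=e(|S\cap T|)$, where
$$
e(t)=\sum_{i=0}^t(-1)^i\binom ti\frac{(n+1-j)_i}{(j)_i}=(-1)^t\frac{(n-2j+t)_t}{(j)_t}\qquad(0\le t\le j).
$$
The second equality is \eqref{cv}. Let $W_j$ be the inclusion matrix with rows indexed by $(j-1)$-sets and columns indexed by $j$-sets. If $|R|=j-1$ and $|R\cap T|=t$, then the $(R,T)$-entry of $W_jE_j$ is
$$
(j-t)\,e(t+1)+(n-2j+t+1)\,e(t)=0 .
$$
Thus $W_jE_j=0$. The matrix $W_jW_j^{\top}=W_{j-1}^{\top}W_{j-1}+(n-2j+2)I$ is positive definite, where $W_0=0$. Hence $\rank W_j=\binom n{j-1}$, and the bound on $\rank E_j$ follows.

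Take $S=\sigma_j(A)$ and $T=\sigma_j(B^c)$ independently. For $i\le j$, we have
$$
\mathbb E\binom{|S\cap T|}i=\binom{|A\setminus B|}i\frac{(j)_i\,(j)_i}{(|A|)_i\,(n-|B|)_i}.
$$
We also have $P_i(\lambda_j)=0$ for $i>j$. The first formula for $e(t)$ therefore gives
$$
\varphi_{A,B}(\lambda_j)=\mathbb E\,e(|S\cap T|)=\frac{\chi_A^{\top}E_j\,\chi_{B^c}}{\binom{|A|}j\binom{n-|B|}j}.
$$
Finally, $\chi_{B^c}(T)=\sum_{R\subseteq T\cap B}(-1)^{|R|}$. So $\chi_{B^c}-(-1)^j\chi_B$ is a linear combination of the vectors $T\mapsto\mathbf 1[R\subseteq T]$ with $|R|<j$. Each of these lies in the column space of $W_j^{\top}$, and $E_jW_j^{\top}=0$. This proves \eqref{gram}.
\end{proof}

For $0\le k\le n$, put $\nu_k(x)=\prod_{r=1}^k(1-x/\lambda_r)$, and note that $\lambda_r>0$ for $1\le r\le n$.

\begin{lemma}\label{symmetry}
For all $A,B\subseteq[n]$, we have $\varphi_{A,B}(x)\,\nu_{|B|}(x)=\varphi_{B,A}(x)\,\nu_{|A|}(x)$.
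\end{lemma}

\begin{proof}
We may assume that $|A|=k$ and $|B|=k+g$ with $g\ge0$. Put $a=|A\setminus B|$ and $h=n-|B|$, so that $|B\setminus A|=a+g$ and $n=k+g+h$. We must show that
\begin{equation}\label{sym}
\varphi_{B,A}(x)=\varphi_{A,B}(x)\prod_{r=k+1}^{k+g}\Big(1-\frac x{\lambda_r}\Big).
\end{equation}
Fix $a$ and $g$. Both sides are polynomials in $x$ of degree at most $a+g$. Their coefficients are rational functions of $k$ and $h$ whose denominators do not vanish for $k,h\ge a$. It is therefore enough to prove \eqref{sym} for all integers $k,h\ge a+g$.

In that range, Lemma \ref{values} applies to both $(A,B)$ and $(B,A)$ for every $0\le j\le a+g$. Since $E_j$ is symmetric, $\varphi_{B,A}(\lambda_j)$ equals $\varphi_{A,B}(\lambda_j)$ multiplied by
$$
\frac{\binom kj\binom{n-k-g}j}{\binom{k+g}j\binom{n-k}j}
=\prod_{r=k+1}^{k+g}\frac{(r-j)(n+1-r-j)}{r(n+1-r)}
=\prod_{r=k+1}^{k+g}\Big(1-\frac{\lambda_j}{\lambda_r}\Big).
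$$
So the two sides of \eqref{sym} agree at $a+g+1$ distinct points, and they are equal.
\end{proof}

\subsection{Singular polynomial matrices}

The matrix of the polynomials $\varphi_{A,B}$ over a family may be singular, so we need a substitute for its determinant. The following lemma rests on Forney's minimal bases \cite{Fo} and is a variant of the index sum theorem \cite{DDM}. We write $\Phi[I,I]$ for the principal submatrix of $\Phi$ indexed by $I$.

\begin{lemma}\label{matrix}
Let $\Phi(x)$ be an $N\times N$ matrix over $\R[x]$, of rank $\rho\ge1$ over $\R(x)$. Suppose that the following hold.
\begin{itemize}
\item[\rm(i)] $\Phi D$ is symmetric for some invertible diagonal matrix $D$ over $\R(x)$.
\item[\rm(ii)] No nonzero constant vector $c\in\R^N$ satisfies $c^{\top}\Phi(x)=0$ identically.
\end{itemize}
Then there is a set $I$ of $\rho$ indices such that $\det\Phi[I,I]\ne0$ and, for all distinct $x_0,\ldots,x_d\in\R$,
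$$
\deg\det\Phi[I,I]\ge N-\rho+\sum_{j=0}^d\big(\rho-\rank\Phi(x_j)\big).
$$
\end{lemma}

\begin{proof}
Let $M$ be the set of vectors in $\R[x]^N$ that lie in the column space of $\Phi$ over $\R(x)$. It is a free $\R[x]$-module of rank $\rho$. Choose a basis $g_1,\ldots,g_\rho$ of $M$ whose degrees $e_1,\ldots,e_\rho$ have the smallest possible sum, and let $G$ be the matrix with these columns. Then $\Phi=GH$ for a $\rho\times N$ matrix $H$ over $\R[x]$, and $H$ has rank $\rho$. We make three observations.

First, the leading coefficient vectors of $g_1,\ldots,g_\rho$ are linearly independent. Suppose that they satisfy a relation with coefficients $\alpha_i$, and choose $u$ with $\alpha_u\ne0$ and $e_u$ maximal. Replacing $g_u$ by $\sum_{\alpha_i\ne0}\alpha_ix^{e_u-e_i}g_i$ gives a basis with a smaller sum of degrees, a contradiction. Hence there is a set $I$ of $\rho$ rows for which the corresponding square submatrix $G_I$ satisfies
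$$
\det G_I\ne0,\qquad\deg\det G_I=e_1+\cdots+e_\rho .
$$

Second, we have
\begin{equation}\label{degsum}
e_1+\cdots+e_\rho\ge N-\rho .
\end{equation}
Indeed, $g_1,\ldots,g_\rho$ have $\sum_i(e_i+1)$ coefficient vectors in total. If this number were less than $N$, some nonzero $c\in\R^N$ would be orthogonal to all of them. Then $c^{\top}\Phi=c^{\top}GH=0$, contrary to (ii).

Third, $G(y)$ has rank $\rho$ for every $y\in\R$. If $G(y)\alpha=0$ with $0\ne\alpha\in\R^\rho$, then $G\alpha/(x-y)$ belongs to $M$, although its coordinates $\alpha/(x-y)$ are not polynomials. This is impossible. Consequently, $\rank H(y)=\rank\Phi(y)$.

The rows of $\Phi$ indexed by $I$ form the matrix $G_IH$, so they are linearly independent. By (i), the columns of $\Phi$ indexed by $I$ are linearly independent as well. Thus the square submatrix $H^I$ formed by these columns of $H$ is nonsingular. The matrix $H^I(x_j)$ has corank at least $\rho-\rank\Phi(x_j)$, so $\det H^I$ vanishes at $x_j$ to at least this order. Since $\Phi[I,I]=G_IH^I$, the lemma follows from \eqref{degsum}.
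\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Structure of the proof and new ingredients}

One step of our proof resembles the plan of \cite{Fstab,WLFLY}: push the family down, and examine it at the last stage before the relevant property is lost. Ordinary down-shifts cannot be used here, because they turn $\{\{1\},\{2\}\}$ into a chain. We use the averaged down-shift instead. It is linear, and it keeps track of an antichain down to its lowest layer. For an antichain $\F$, define
$$
\Phi(x)=\big(\varphi_{A,B}(x)\big)_{A,B\in\F}.
$$
The proof has three parts.

\begin{description}
\item[Part I (Section \ref{p1}).] We push all members down to the lowest layer involved, and deduce that the rows of $\Phi$ satisfy no relation with constant coefficients.
\item[Part II (Section \ref{p2}).] When all sizes lie in $[d,n-d]$, we bound the degree of a principal minor of $\Phi$ from both sides.
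\item[Part III (Section \ref{p3}).] We move the remaining members into this range by Sperner's matching argument.
\end{description}

Part I is close to the triangularity argument of Ge, Xu and Zhao \cite{GXZ}, and they also use the lifting of Part III. Their proof needs both $|A\setminus B|$ and $|B\setminus A|$ to be at most $d$, which makes a single numerical matrix triangular. The new ingredient is Part II. The entries of $\Phi$ may have degree far above $d$, but a term of a principal minor runs along the cycles of a permutation. On a cycle the two differences have the same sum, so only the diameter matters.

\subsection{Part I: Down-shift to the lowest layer}\label{p1}

\begin{lemma}\label{noconst}
Let $\F$ be an antichain and let $c\in\R^{\F}$. If $c^{\top}\Phi(x)=0$ identically, then $c=0$.
\end{lemma}

\begin{proof}
Suppose that $c\ne0$. Choose $B\in\F$ of minimum size with $c_B\ne0$, and put $k=|B|$. The column indexed by $B$ gives $\sum_Ac_A\varphi_{A,B}(x)=0$. The polynomials $P_i$ have distinct degrees, so we may compare their coefficients in \eqref{kernel}. The factor $(n-|B|)_i$ does not depend on $A$, and we obtain
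$$
\sum_{A\in\F,\ |A\setminus B|\ge i}c_A\binom{|A\setminus B|}i\frac1{(|A|)_i}=0\qquad\text{for every }i\ge0 .
$$
Multiply this equation by $(-1)^i(k)_i$ and sum over $i$. Every $A$ with $c_A\ne0$ has at least $k$ elements, so \eqref{miss} with $T=A\setminus B$ yields
$$
\sum_{A\in\F,\ c_A\ne0}c_A\Pr\big(\sigma_k(A)\subseteq B\big)=0 .
$$
As $|B|=k$, the probability is zero unless $B\subseteq A$. Since $\F$ is an antichain, only $A=B$ contributes. Hence $c_B=0$, a contradiction.
\end{proof}

\subsection{Part II: All sizes lie between $d$ and $n-d$}\label{p2}

\begin{lemma}\label{core}
Let $n\ge2d$, and let $\F$ be a nonempty antichain with $d\le|A|\le n-d$ for all $A\in\F$. Then there exist a nonempty $\I\subseteq\F$ and a permutation $\pi$ of $\I$ such that
$$
|\F|\le\binom nd+\frac12\sum_{A\in\I}\big(|A\triangle\pi(A)|-2d\big).
$$
\end{lemma}

\begin{proof}
Let $\rho$ be the rank of $\Phi$ over $\R(x)$. The diagonal entries of $\Phi$ equal $1$, so $\rho\ge1$. Condition (i) of Lemma \ref{matrix} holds by Lemma \ref{symmetry}, with $D=\operatorname{diag}(\nu_{|B|})_{B\in\F}$. Condition (ii) holds by Lemma \ref{noconst}. Let $\I\subseteq\F$ be the resulting subfamily, so that $|\I|=\rho$.

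For $0\le j\le d$, every member of $\F$ has size between $j$ and $n-j$. Thus \eqref{gram} holds for all entries of $\Phi(\lambda_j)$, and this matrix factors through $E_j$. It follows that
$$
\sum_{j=0}^d\rank\Phi(\lambda_j)\le\sum_{j=0}^d\left(\binom nj-\binom n{j-1}\right)=\binom nd .
$$
Applying Lemma \ref{matrix} at the points $\lambda_0,\ldots,\lambda_d$, we get
\begin{equation}\label{lower}
\deg\det\Phi[\I,\I]\ge|\F|-\rho+(d+1)\rho-\binom nd=|\F|-\binom nd+d\,|\I| .
\end{equation}

On the other hand, some term in the expansion of $\det\Phi[\I,\I]$ has degree at least that of the determinant. Let $\pi$ be the corresponding permutation of $\I$. We have
$$
|A\setminus\pi(A)|=\tfrac12\big(|A\triangle\pi(A)|+|A|-|\pi(A)|\big),
$$
and the differences $|A|-|\pi(A)|$ sum to zero over $\I$. By \eqref{degree},
\begin{equation}\label{upper}
\deg\det\Phi[\I,\I]\le\sum_{A\in\I}|A\setminus\pi(A)|=\frac12\sum_{A\in\I}|A\triangle\pi(A)| .
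\end{equation}
Comparing \eqref{lower} with \eqref{upper} proves the lemma.
\end{proof}

\subsection{Part III: Members of other sizes}\label{p3}

\begin{lemma}\label{lift}
Let $n\ge2d$, and let $\F\subseteq2^{[n]}$ be an antichain. There is an injection $A\mapsto A'$ on $\F$ whose image is an antichain, such that $d\le|A'|\le n-d$ and $|A\triangle A'|=\delta(A)$ for every $A\in\F$.
\end{lemma}

\begin{proof}
Suppose that the smallest members have size $k<d$. Each $k$-set lies in $n-k$ sets of size $k+1$, each $(k+1)$-set contains $k+1$ sets of size $k$, and $n-k\ge k+1$. By Hall's theorem, we can replace the members $A$ of size $k$ by distinct supersets $A^+$ of size $k+1$.

Let $B$ be an unchanged member, so that $|B|\ge k+1$. If $A^+$ and $B$ were comparable or equal, then $A\subseteq A^+\subseteq B$, which is impossible. Hence the new family is an antichain of the same size. We repeat this step until all sizes are at least $d$, and then apply the same procedure to the complements. Each member gains or loses exactly $\delta(A)$ elements.
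\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Apply Lemma \ref{core} to the antichain given by Lemma \ref{lift}, and transfer the resulting subfamily and permutation back to $\F$. The theorem follows because
$$
|A'\triangle B'|\le|A\triangle B|+\delta(A)+\delta(B)\qquad\text{for all }A,B\in\F.\qedhere
$$
\end{proof}

\begin{remark}\label{remgxz}
We check that Theorem \ref{defect} implies Theorem \ref{gxz}. The case $n=2d-1$ is Sperner's theorem, so let $n\ge2d$. Take $A,B\in\F$ with $|A|\le|B|$.

If $|A|<d$ and $|B|>n-d$, then $|B|-|A|\ge\delta(A)+\delta(B)$. Hence
$$
|A\triangle B|=2|B\setminus A|-(|B|-|A|)\le2d-\delta(A)-\delta(B).
$$
Otherwise, after complementing both sets if necessary, we may assume that both have size at most $n-d$. Then $|A\setminus B|\le\min\{d,|A|\}=d-\delta(A)$, and likewise $|B\setminus A|\le d-\delta(B)$. In both cases the hypothesis of Theorem \ref{defect} holds.
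\end{remark}

\begin{remark}
Two parts of Conjecture \ref{conj} are not settled here. The first concerns members with $\delta(A)>0$: the identity \eqref{gram} is not available at $\lambda_j$ when $|A|<j$ or $|B|>n-j$, and this causes the terms $\delta(A)$ in Theorem \ref{main}.

The second concerns odd diameters, where \eqref{upper} can exceed $d\,|\I|$. Suppose that $\Delta(\F)\le2d+1$ and that all sizes lie in $[d,n-d]$. The pairs at distance $2d+1$ form a bipartite graph on $\F$; let $\mu$ be its matching number. By K\H{o}nig's theorem, deleting $\mu$ members leaves diameter at most $2d$. Theorem \ref{band} then gives only $|\F|\le\binom nd+\mu$.
\end{remark}

\end{document}
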